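\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sharpp}{\#\mathsf{P}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\mathrm{rank}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{On the hardness of partial derivatives: a proof by counting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimension of the space spanned by the partial derivatives of a polynomial
is a standard complexity measure for arithmetic circuits. Garcia-Marco, Koiran,
Pecatte and Thomass\'e proved that it is $\sharpp$-hard to compute from a list
of monomials, even for multilinear homogeneous polynomials with 0/1
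coefficients.

We give a simpler proof. We observe that, on their hard instances, the matrix
of partial derivatives is the adjacency matrix of a disjoint union of stars.
Its rank is then twice the number of stars, and there is one star for each
non-independent set of the input graph.
\end{abstract}

\section{Introduction}

For a polynomial $f$, let $\partial^* f$ be the linear span of its partial
derivatives of all orders, including $f$ itself. Since the work of Nisan and
Wigderson~\cite{NW96}, the dimension of this space has been used to prove lower
bounds for arithmetic circuits, and one would like to be able to compute it.
Garcia-Marco, Koiran, Pecatte and Thomass\'e~\cite{GKPT} showed that this is
$\sharpp$-hard when $f$ is given in expanded form, that is, by the list of its
nonzero terms.

Their proof goes from the independent sets of a graph to the faces of a pure
simplicial complex, and from the complex to a polynomial $\sum_i Y_i m_i$,
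where the monomials $m_i$ encode the maximal faces. The main step is the
construction of a basis for the derivatives of order strictly between $0$ and
$\deg f$. This basis is made of two families. One checks that they lie in the
space, that they span it, that each is linearly independent, and that their
spans are in direct sum.

The same polynomials have been studied in commutative algebra, for reasons
unrelated to complexity. Gondim and Zappal\`a~\cite[Theorem~3.2]{GZ} express the
Hilbert function of the associated Gorenstein algebra in terms of face numbers,
and this yields a second proof of the hardness result. They treat one family by
a similar linear independence argument and obtain the other from Gorenstein
duality; see~\cite{CGIM,CDI} for extensions. The dimension can also be deduced
from the description of this algebra as a Nagata
idealization~\cite[Theorem~2.77]{HMMNWW}.

\subsection*{Our contributions}

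We replace these arguments by one observation. Join two monomials by an edge
when their product occurs in $f$. For the polynomials of the reduction,
\emph{every edge has an endpoint of degree one}. The matrix of partial
derivatives, which is the adjacency matrix of this graph, thus breaks into
blocks of rank~2, and it only remains to count the blocks.

The proof needs no basis and no analysis of linear combinations. The two
families are never treated separately, so there is no direct sum to verify and
no duality theorem to invoke. Simplicial complexes and the special handling of
orders $0$ and $\deg f$ disappear as well. The only outside result is the one
from which~\cite{GKPT} also starts, the hardness of counting independent sets.

The hard polynomials and the value of their dimension are due to~\cite{GKPT};
our contribution is the way this value is obtained. The matrix that we use is
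the classical catalecticant, which serves in~\cite{GKPT} for lower bounds but
not for the hardness proof. Its symmetry is the elementary fact behind the
duality in~\cite{GZ}. It is also classical that the rank of a forest is twice
its matching number~\cite{CG72}. We need only the case of a star, which we
check directly.

\subsection*{Organization of the paper}

Section~\ref{matrixsec} recalls the matrix of partial derivatives.
Section~\ref{hardsec} contains the proof, followed by an example and two
by-products.

\subsection*{Open problems}

It is asked in~\cite{GKPT}, and again in~\cite[Section~9.3]{IP22}, whether
computing $\dim\partial^* f$ belongs to $\sharpp$. For the polynomials studied
here the dimension counts explicit objects, namely stars. Our argument does not
address the question for general polynomials.

\section{The matrix of partial derivatives}\label{matrixsec}

We work over an arbitrary field. Let $f$ be a multilinear polynomial. For a
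multilinear monomial $p$ in the variables of $f$ (possibly $p=1$), we write
$\partial_p f$ for the result of differentiating $f$ once in each variable
of~$p$. Two differentiations in the same variable give $0$, so the
$\partial_p f$ span $\partial^* f$.

Let $M$ be the square matrix, indexed by these monomials, with entries
$$M_{p,q}=\text{the coefficient of $pq$ in $f$}.$$
This entry is also the coefficient of $q$ in $\partial_p f$ (both are $0$ if
$p$ and $q$ share a variable). Row $p$ therefore lists the coefficients of
$\partial_p f$, and
\begin{equation}\label{rank}
\dim\partial^* f=\rk(M).
\end{equation}

\section{$\sharpp$-hardness by counting stars}\label{hardsec}

\begin{theorem}[\cite{GKPT}]\label{main}
Computing $\dim\partial^* f$ from the expanded form of $f$ is $\sharpp$-hard,
even if $f$ is required to be multilinear and homogeneous with coefficients in
$\{0,1\}$.
\end{theorem}

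Let $G=(V,E)$ be a simple graph with $n$ vertices and $m\geq 1$ edges. A set
$S\subseteq V$ is \emph{dependent} if it contains an edge and
\emph{independent} otherwise. Provan and Ball~\cite{PB83} proved that computing
the number $\Ind(G)$ of independent sets of a given graph is $\sharpp$-complete
under polynomial-time Turing reductions. (Graphs without edges are trivial
instances.)

Take a variable $X_v$ for each vertex and a variable $Y_e$ for each edge, and
write $X^A=\prod_{v\in A}X_v$ for $A\subseteq V$. Following~\cite{GKPT}, set
$$f_G=\sum_{e\in E}Y_e\,X^{V\setminus e}.$$
This polynomial is multilinear and homogeneous, has 0/1 coefficients, and can
be written down in polynomial time. By the next lemma we have
$\Ind(G)=2^n-\frac12\dim\partial^* f_G$, and Theorem~\ref{main} follows.

\begin{lemma}\label{stars}
$\dim\partial^* f_G=2\,(2^n-\Ind(G))$.
\end{lemma}

\begin{proof}
The matrix $M$ of $f_G$ is the adjacency matrix of the graph $H$ in which $p$
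and $q$ are joined when $pq$ is a monomial of $f_G$. So the edges of $H$ are the
factorizations
$$Y_e\,X^{V\setminus e}
=\underbrace{Y_e\,X^{S\setminus e}}_{\text{leaf}}\cdot
 \underbrace{X^{V\setminus S}}_{\text{center}}\,,
\qquad e\in E,\quad e\subseteq S\subseteq V.$$
A leaf contains a $Y$ variable and a center does not. A leaf determines $e$
and $S$, so it lies on just one edge. Apart from isolated vertices, $H$ is
therefore a disjoint union of stars, with one star for each of the
$2^n-\Ind(G)$ dependent sets $S$.

Accordingly $M$ is block diagonal, with one nonzero block
$$\begin{pmatrix}
0&1&\cdots&1\\
1&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
1&0&\cdots&0
\end{pmatrix}$$
for each star. Every such block has rank $2$, and we conclude by~(\ref{rank}).
\end{proof}

\begin{example}
For the path with edges $ab$ and $bc$ we have $f_G=Y_{ab}X_c+Y_{bc}X_a$. The
dependent sets $\{a,b\}$, $\{b,c\}$ and $\{a,b,c\}$ give the three stars
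$$Y_{ab}\;\text{---}\;X_c,\qquad
Y_{bc}\;\text{---}\;X_a,\qquad
Y_{ab}X_c\;\text{---}\;1\;\text{---}\;Y_{bc}X_a.$$
The dimension is $6$. Indeed, $\partial^* f_G$ is spanned by $f_G$, its four
variables and the constant~$1$.
\end{example}

\begin{remark}
The stars also give the dimension of the span $\partial^{=k}f_G$ of the
derivatives of order $k$, for which we keep only the rows of $M$ of degree $k$.
In the star of $S$, the center has degree $n-|S|$ as a monomial and the leaves
have degree $|S|-1$. If $D_j$ is the number of dependent sets of size $j$, we
obtain
$$\dim\partial^{=k}f_G=D_{n-k}+D_{k+1}.$$
This is the formula of~\cite[Theorem~3.2]{GZ} for $f_G$.
\end{remark}

Finally, reading off the size of $f_G$ gives the refined statement
of~\cite[Section~4.1]{GKPT}. No assumption on the field was used.

\begin{corollary}
Over any field, computing $\dim\partial^* f$ is $\sharpp$-hard for the
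multilinear homogeneous polynomials $f$ of degree $n-1$ in $n+m$ variables that
are sums of $m\leq\binom n2$ distinct monomials.
\end{corollary}

\end{document}
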